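# The four regimes of a chartist-fundamentalist stock market model: Short proofs from elementary inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

Gardini, Radi, Schmitt, Sushko and Westerhoff classify the dynamics of a stock market in which fundamentalists ignore small mispricing. We give a simpler proof of their classification. Global convergence follows from a Lyapunov function, divergence from a difference inequality and an area count, and coexistence of attractors from an invariant cone. The last argument replaces numerical evidence by an explicit parameter range. One assertion needs a correction: when chartists trade aggressively, almost every trajectory diverges, but bounded nonconstant trajectories may remain.

# 1 Introduction

Whether speculation removes mispricing is an old question. Fama (1970) holds that prices incorporate the available information, whereas Grossman and Stiglitz (1980) point out that informed trading has to be paid for by some mispricing. Gardini et al. (2024) study this tension in a model where chartists always trade and fundamentalists stay out of a band around the fundamental value. Their main result distinguishes four regions, according to the market impact $b$ of chartists and $c$ of fundamentalists:

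- In R1, where $b<1$ and $c<2(1-b)$, the price settles down.
- In R2, where $b<1$ and $2(1-b)<c<2(1+b)$, constant mispricing can coexist with oscillations on a "weird quasiperiodic attractor".
- In R3, where $b<1$ and $c>2(1+b)$, the price settles down or explodes.
- In R4, where $b>1$, the price typically explodes.

Their argument is geometric. For R1, it computes preimages of a parallelogram, locates their contacts, and treats positive, negative and complex eigenvalues in turn. For R2, the existence of a second attractor rests on simulations. Gardini et al. (2025a, 2025b) explore such attractors in other maps. We know of no other proof of the classification.

Our proof works directly with the price recursion and has no eigenvalue cases. The starting point is that this recursion is the heavy-ball method of Polyak (1964), applied to the convex function $\frac12\max\{x^2,h^2\}$. For convex functions with 1-Lipschitz gradient, Ghadimi et al. (2015, Theorem 1) analyze that method under precisely the condition $c<2(1-b)$. Their theorem does not apply here, because the gradient jumps. However, the Lyapunov function in their proof carries over, and we verify this in two lines.

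Invariant cones and trapping regions are standard tools for piecewise-linear maps; see Misiurewicz (1980). From Gardini et al. (2024) we retain the explicit solution inside the band, the triangular shape of the preimages, and the remark that a cycle requires an eigenvalue $1$. All of these are rederived below.

Section 2 recalls the model, Section 3 gives the inequalities and the results, and Section 4 concludes. Appendix A completes the proof of the classification. Appendix B, which that proof does not use, establishes an additional property of the oscillatory attractor.

# 2 Model setup and law of motion

Let $x_t$ be the stock price minus its fundamental value, and let $b,c,h>0$. Chartists move the price by $b(x_t-x_{t-1})$. Fundamentalists move it by $-c\,g(x_t)$, where $g(x)=x$ for $|x|>h$ and $g(x)=0$ otherwise. Without shocks,

$$x_{t+1}=(1+b)x_t-bx_{t-1}-c\,g(x_t). \tag{1}$$

Period $t$ is *active* if $|x_t|>h$ and *inactive* otherwise. The state $z_t=(x_t,x_{t-1})$ evolves under the map $M$ that equals

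$$C(x,y)=((1+b)x-by,\ x)\ \text{ for } |x|\le h,\qquad F(x,y)=(-ax-by,\ x)\ \text{ for } |x|>h,$$

where $a=c-1-b$. Its fixed points form the segment $S^*=\{(u,u):|u|\le h\}$. The *basin* of $S^*$ is the set of initial states for which $\operatorname{dist}(z_t,S^*)\to0$. A trajectory *diverges* if $\|z_t\|\to\infty$.

# 3 Analytical results

## 3.1 Preliminary observations

**Reversal.** Solving (1) for $x_{t-1}$ gives the same recursion in reverse time, with parameters $(1/b,c/b)$. In particular, $M$ is a bijection. Since $\det C=\det F=b$, it multiplies areas by $b$.

**Motion inside the band.** Put $w=x-by$. Then (1) reads $w_{t+1}=w_t-c\,g(x_t)$. Thus $C$ preserves $w$ and sends $x$ to $bx+w$. For $b\ne1$, applying $C$ a total of $t$ times gives

$$x_t=b^tx_0+(1-b^t)u,\qquad u=\frac{w_0}{1-b}. \tag{2}$$

**A Lyapunov function.** The function $V(x,y)=(x-by)^2+bc\max\{y^2,h^2\}$ satisfies

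$$V(z_{t+1})\le V(z_t)-c(2-2b-c)\,g(x_t)^2. \tag{3}$$

Indeed, in an inactive period the first term of $V$ is unchanged and the second takes its minimum value. In an active period, with $z_t=(x,y)$, the inequality $2xy\le x^2+y^2$ gives

$$\begin{aligned}V(z_{t+1})=(w-cx)^2+bcx^2&=w^2+2bcxy-c(2-b-c)x^2\\&\le w^2+bcy^2-c(2-2b-c)x^2.\end{aligned}$$

**Overshooting.** Suppose that $c>2(1+b)$. Put $\varepsilon=(c-2-2b)h$ and $\Delta_t=|x_t|-|x_{t-1}|$. In an active period $|x_{t+1}|\ge a|x_t|-b|x_{t-1}|$, and therefore

$$\Delta_{t+1}\ge b\Delta_t+\varepsilon. \tag{4}$$

This has the following consequence.

(★) *A nondivergent trajectory consists of finitely many active periods, each with $\Delta_t<0$, followed by inactive periods only.*

To see this, suppose that an active period has $\Delta_t\ge0$. By (4) and induction, $|x|$ grows by at least $\varepsilon$ at every later step, so the trajectory diverges. This applies whenever an active period follows an inactive one. Hence the active periods of a nondivergent trajectory form an initial run, on which $\Delta_t<0$. If the run were infinite, (4) would give $\Delta_t<-\varepsilon/b$ for all $t$, contradicting $|x_t|\ge0$.

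## 3.2 Main results

Propositions 1 and 2 are numbered as in Gardini et al. (2024). The *immediate basin* consists of the states that approach $S^*$ without any active period.

**Proposition 1:** *Let $b<1$. The immediate basin of $S^*$ is*

$$\mathcal B_0=\{(x,y): |x|\le h,\ |x-by|\le(1-b)h\},$$

*the parallelogram with vertices $\pm(h,h)$ and $\pm(h,-h+2h/b)$. The whole basin is $\bigcup_{n\ge0}M^{-n}(\mathcal B_0)$, and each trajectory in it converges to a point of $S^*$.*

Since $M$ is discontinuous, attracting sets require a convention. A *path* is a sequence that follows $M$, except that it may use either $C$ or $F$ when $|x|=h$. Let $N$ be a nonempty compact set that no path leaves, and let $N_n$ be the set reached from $N$ by paths in $n$ steps. The sets $N_n$ are compact and nested. We call $\mathcal A=\bigcap_n N_n$ an *attracting set* if it lies in the interior of $N$. Such a set is nonempty and compact, satisfies $M(\mathcal A)\subseteq\mathcal A$, and attracts its neighborhood $N$ uniformly.

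As in Appendix A of Gardini et al. (2024), a *weird quasiperiodic attractor* is an attracting set that coexists with $S^*$ and contains no cycle. For $b<1$, put

$$m=\max\{\sqrt b,\,1-2b\},\qquad c_0(b)=1+b+m+b/m.$$

Since $b<m<1$ and $m\ge1-2b$, we have $2(1-b)<c_0(b)<2(1+b)$.

**Proposition 2:**

*(1) Let $b>1$. Lebesgue-almost every trajectory diverges. If $c<2(b-1)$ or $c>2(b+1)$, every trajectory outside $S^*$ diverges.*

*(2) Let $b<1$ and $c>2(1+b)$. The connected components of the basin of $S^*$ are $\mathcal B_0$ and, for each $n\ge1$, the two triangles forming $F^{-n}(\mathcal B_0\cap\{|y|>h\})$. Every trajectory outside the basin diverges.*

*(3) Let $b<1$ and $c<2(1-b)$. Every trajectory converges to a point of $S^*$.*

*(4) Let $b<1$ and $2(1-b)<c<2(1+b)$. Every trajectory is bounded. For each $b$ and all but countably many $c$, there is no periodic point outside $S^*$. If $c>c_0(b)$, there is an attracting set $\mathcal A$, disjoint from the basin of $S^*$, that attracts every trajectory outside that basin. Hence a weird quasiperiodic attractor coexists with $S^*$ for all but countably many $c\in(c_0(b),2(1+b))$.*

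Part (1) corrects the original statement, which asserts divergence of every trajectory outside $S^*$ whenever $b>1$. **That assertion is false.** For any $b>1$ and $c=2(1+b)$, the sequence $x_t=2h(-1)^t$ solves (1). For $(b,c)=(3,5)$, so does the 4-cycle $2h,h,-2h,-h$. In their introduction and their discussion of R4, Gardini et al. (2024) claim divergence for the generic trajectory, and part (1) proves this claim.

In part (4), the original statement is that coexistence may occur. We exhibit a range where it does, without claiming that this range is maximal. Gardini et al. (2025a) later ask, in addition, for a dense trajectory, and set aside attractors that reduce to a one-dimensional map. The following supplement addresses this narrower usage.

**Proposition 3:** *For every sufficiently small $b>0$, there is a $c\in(c_0(b),2(1+b))$ for which $\mathcal A$ is the $\omega$-limit set of every trajectory outside the basin of $S^*$. In particular, every trajectory in $\mathcal A$ is dense in $\mathcal A$. This set contains no cycle and is not contained in finitely many lines through the origin.*

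# 4 Conclusions

Each boundary between the four regions is a sign change in one formula. For $c<2(1-b)$, every intervention by fundamentalists uses up a fixed amount of $V$, so interventions must stop. For $c>2(1+b)$, their entry into the market starts an overshooting that never ends. For $b>1$, the map expands area. It remains open exactly where in R2 oscillatory mispricing occurs.

# Appendix A

**Proof of Proposition 1:**

By (2), if $|x_0|\le h$ and $|u|\le h$, then $x_t$ stays in $[-h,h]$ and tends to $u$. Conversely, if all periods are inactive, then $x_t\to u$, so $|u|\le h$. This identifies $\mathcal B_0$.

If a trajectory approaches $S^*$, then $x_t-x_{t-1}\to0$, and (1) gives $g(x_t)\to0$. Since $|g(x_t)|>h$ in active periods, there are only finitely many of them. The trajectory therefore enters $\mathcal B_0$. ∎

**Proof of part (1) of Proposition 2:**

For every disc $D$,

$$\sum_{t\ge0}\operatorname{area}(M^{-t}D)=\operatorname{area}(D)\sum_{t\ge0}b^{-t}<\infty.$$

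Hence almost every trajectory visits $D$ only finitely often. Taking the discs of integer radius about the origin proves the first claim.

If a trajectory has finitely many active periods, then (2) and $b>1$ force it to be eventually constant. As $M$ is injective, it lies in $S^*$. Every other trajectory thus has infinitely many active periods. For $c>2(b+1)$, it diverges by (★).

For $c<2(b-1)$, let $\widetilde V$ be $V$ with parameters $(1/b,c/b)$. By (3) in reverse time, $\widetilde V(x_{t-1},x_t)$ is nondecreasing and gains at least a fixed positive amount in each active period. It tends to infinity, and therefore so does $\|z_t\|$. ∎

**Proof of part (2) of Proposition 2:**

By (★), every nondivergent trajectory reaches $\mathcal B_0$, using only $F$ on the way. It remains to describe the set $\mathcal B_n$ of states that need exactly $n\ge1$ steps.

The set $T=\mathcal B_0\cap\{|y|>h\}$ consists of two triangles with disjoint closures, and clearly $\mathcal B_n\subseteq F^{-n}(T)$. Conversely, if $z_n\in T$, then period $n-1$ is active and $\Delta_n<0$. Backward induction in (4) shows that every period $t<n$ is active, with $\Delta_t<-\varepsilon/b$. Hence $\mathcal B_n=F^{-n}(T)$, and $|x|>h+(n-1)\varepsilon/b$ on $\mathcal B_n$. In particular, a bounded set meets only finitely many $\mathcal B_n$.

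It now suffices to show that the closures of $\mathcal B_0,\mathcal B_1,\dots$ are pairwise disjoint. If two of them met, applying a power of $F$ would give a point $(x,y)\in\mathcal B_0\cap\overline{\mathcal B_k}$ with $k\ge1$. Then $|x|=h$. Since $\Delta_1<0$ on $\mathcal B_k$, the first coordinate $x'$ of $F(x,y)$ satisfies $|x'|\le h$. But

$$|x'|=|w-(c-b)x|\ge(c-b)h-(1-b)h=(c-1)h>h. \qquad ∎$$

**Proof of part (3) of Proposition 2:**

By (3), the nonnegative sequence $V(z_t)$ never increases, and it drops by at least $c(2-2b-c)h^2>0$ in each active period. So there are finitely many active periods, and (2) gives convergence to a point of $S^*$. ∎

**Proof of part (4) of Proposition 2:**

*Boundedness.* Since $b<1$ and $|a|<1+b$, the spectral radius of $F$ is less than $1$. Choose a norm in which $F$ contracts by a factor $\kappa<1$. The difference $C(x,y)-F(x,y)=(cx,0)$ is bounded for $|x|\le h$, so every path satisfies $\|z_{t+1}\|\le\kappa\|z_t\|+L$ for a constant $L$. A large closed ball $D$ about the origin is therefore mapped into a smaller ball, and every trajectory enters $D$.

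*Cycles.* By (2), a $k$-cycle outside $S^*$ uses $F$ some number $r\ge1$ of times. The corresponding product $J$ of matrices $C$ and $F$ fixes a nonzero vector, so $\operatorname{tr}J=1+b^k$. Now $F=C-c\,\mathrm{diag}(1,0)$. Hence $\operatorname{tr}J$ is a polynomial in $c$ with leading term

$$(-c)^r\prod_{i=1}^r(C^{n_i})_{11},$$

where $n_i\ge0$ counts the factors $C$ between cyclically consecutive factors $F$. Since $(C^n)_{11}=1+b+\dots+b^n>0$, this polynomial is nonconstant. Each of the countably many products thus allows only finitely many values of $c$.

*Coexistence.* As $c>c_0(b)$, we can choose $\mu\in(m,1)$ with $\nu:=a-b/\mu>\mu$. Define

$$K_\lambda=\{(x,y):|x|\ge\lambda|y|,\ |x-by|\ge(\lambda+b)h\},\qquad N=D\cap K_\mu,$$

with $D$ large enough that $N\neq\emptyset$. Note that $K_\nu$ lies in the interior of $K_\mu$.

Suppose that $|x|\ge\mu|y|$. Since $0<a<1+b$, both $C$ and $F$ give $|x'|\ge a|x|-b|y|\ge\nu|x|$. Moreover, $F$ reverses the sign of $x$, so it gives $|x'-bx|\ge(\nu+b)|x|$. An $F$-step from this cone therefore lands in $K_\nu$, while a $C$-step preserves $w$. Consequently, no path leaves $K_\mu$, $K_\nu$ or $N$.

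Since $\mu+b>1-b$, the set $N$ misses $\mathcal B_0$, and hence the whole basin of $S^*$. Also, $|u|\ge(\mu+b)h/(1-b)>h$ on $N$. By (2), every path from $N$ takes an $F$-step within a uniformly bounded time. For large $n$, the set $N_n$ thus lies in $K_\nu$ and in the interior of $D$. So $\mathcal A=\bigcap_n N_n$ is an attracting set.

Finally, a trajectory outside the basin of $S^*$ has infinitely many active periods. Since $F$ contracts, it also has infinitely many inactive ones. At some time, therefore, $|x|>h\ge|y|$. The next state lies in $K_\nu$, so the trajectory eventually enters $N$. ∎

# Appendix B

**Proof of Proposition 3:**

We group the steps of a path into longer and longer Fibonacci words. This adapts the classical induction for the golden rotation; see Rauzy (1979).

Let $c=2+\gamma b$ with $\gamma\in[1/4,1]$. As $c_0(b)=2+O(b^2)$, part (4) applies for small $b$. All $O$-constants below are independent of $b$, $\gamma$ and $k$.

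*Step 1: two blocks.* On $N$, use the coordinates $s=\log(|x|/h)$ and $q=-y/x$, together with the sign of $x$. Here $s$ is bounded and $|q|\le1/\mu<1/(1-2b)$. An $F$-step replaces $q$ by $1/(a-bq)$, which lies in $Q_0=[1-2b,1+2b]$. A $C$-step directly after an $F$-step leads to

$$|x|\ge\big((1+b)(a-b/\mu)+b\big)h=\big(1+\gamma b+O(b^2)\big)h>h,$$

so it is followed by $F$. After its first $F$-step, a path from $N$ thus splits into the blocks $W_0=CF$ and $W_1=F$, written in order of time. It uses $W_0$ if $s<0$ and $W_1$ if $s>0$.

Define $W_{k+2}=W_kW_{k+1}$. The word $W_k$ acts by $(s,q)\mapsto(s+\varphi_k(q),\psi_k(q))$. With $p=1+b+bq$,

$$\varphi_0=\log(ap+b),\quad \psi_0=\frac{p}{ap+b},\qquad \varphi_1=\log(a-bq),\quad \psi_1=\frac1{a-bq}.$$

For small $b$, these four functions are $2b$-Lipschitz on $Q_0$, and $\psi_0,\psi_1$ map $Q_0$ injectively into itself. For any concatenation of blocks, the map on $q$ is then $2b$-Lipschitz. Summing a geometric series shows that the total increment of $s$ is $4b$-Lipschitz in $q$.

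Put $Q_{k+1}=\psi_{k+1}(Q_k)$. We claim that $\psi_k$ and $\psi_{k+1}$ map $Q_k$ into itself with disjoint images. For $k=0$, disjointness follows from $\psi_0<1/a<\psi_1$. For the inductive step, apply the injective map $\psi_{k+1}$ to the disjoint subsets $Q_{k+1}$ and $\psi_k(Q_{k+1})$ of $Q_k$, and use $\psi_{k+2}=\psi_{k+1}\circ\psi_k$.

The intervals $Q_k$ are therefore nested, with length at most $4b(2b)^k$. They shrink to a point $q^*$, uniformly in $\gamma$, so $q^*$ is continuous in $\gamma$.

*Step 2: choice of $\gamma$.* Put $\ell_k=\varphi_k(q^*)$ and $\eta_k=b^2(2b)^k$. On $Q_k$, each of $\varphi_k$ and $\varphi_{k+1}$ varies by $O(\eta_k)$. Since $\varphi_{k+2}=\varphi_k+\varphi_{k+1}\circ\psi_k$,

$$\ell_0=(\gamma+2)b+O(b^2),\qquad \ell_1=(\gamma-2)b+O(b^2),\qquad \ell_{k+2}=\ell_k+\ell_{k+1}+O(\eta_k).$$

Let $\tau=(\sqrt5-1)/2$ and $e_k=\ell_{k+1}+\tau\ell_k$. Then $e_{k+1}=e_k/\tau+O(\eta_k)$. So $\tau^ke_k$ converges uniformly to a continuous function of $\gamma$, equal to $(\gamma-2+\tau(\gamma+2))b+O(b^2)$. This function is negative at $\gamma=1/4$ and positive at $\gamma=1$. Fix $\gamma$ at a zero.

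Summing the tail now gives $e_k=O(\eta_k)$, that is, $\ell_{k+1}=-\tau\ell_k+O(\eta_k)$. Dividing by $(-\tau)^{k+1}$ and summing again, we obtain

$$\varphi_j=(-\tau)^j\big(\ell_0+O(b^2)\big)\quad\text{on }Q_k,\qquad j=k,\,k+1. \tag{5}$$

*Step 3: longer blocks.* We claim the following for each $k$. After a time that is uniformly bounded on $N$, every path splits into blocks $W_k$ and $W_{k+1}$. Each block starts with $q\in Q_k$, and its index is even if $s<0$ and odd if $s>0$.

Step 1 is the case $k=0$. Assume the claim for $k$. By (5), each block moves $s$ toward zero, and possibly past it, by an amount bounded below. After a further bounded time, $s$ therefore lies, at every block start, in the smallest interval containing $\varphi_k(Q_k)\cup\varphi_{k+1}(Q_k)$. In particular, $s=O(\tau^k)$.

A block $W_k$ then starts with $|s|\le\max_{Q_k}|\varphi_{k+1}|<\min_{Q_k}|\varphi_k|$, by (5). It carries $s$ strictly past zero and is followed by $W_{k+1}$. Merge each such pair into $W_{k+2}$, whose index has the parity of $k$. All blocks now end in $W_{k+1}$, so subsequent blocks start with $q\in Q_{k+1}$. This proves the claim. Both blocks occur infinitely often, since $s$ is bounded.

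*Step 4: density.* Let $k$ be a multiple of $3$. The numbers of letters $F$ in $W_0,W_1,\dots$ are $1,1,2,3,5,\dots$, so both $W_k$ and $W_{k+1}$ reverse the sign of $x$. Every trajectory in $N$ contains

$$W_{k+4}=W_kW_{k+1}W_{k+1}W_kW_{k+1}$$

infinitely often. It therefore starts each of $W_k$ and $W_{k+1}$ infinitely often with each sign.

Now let $\zeta\in\mathcal A$. This point occurs arbitrarily late on paths from $N$. Hence it lies in a block $W_k$ or $W_{k+1}$ that starts with $s=O(\tau^k)$ and $q\in Q_k$. Any trajectory in $N$ runs infinitely often through the same block, with the same sign and the same bounds. By the Lipschitz estimates of Step 1, it passes within $O(\tau^kh)$ of $\zeta$ each time. This includes the intermediate states of blocks $W_0$, which are images of their starting states under $C$.

Letting $k\to\infty$ shows that the $\omega$-limit set of the trajectory contains $\mathcal A$. The reverse inclusion holds by the definition of $\mathcal A$. By part (4), this covers every trajectory outside the basin of $S^*$.

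Finally, the endpoints of blocks $W_k$ accumulate at a point of $\mathcal A$ with $q\in\psi_k(Q_k)\subseteq Q_k\setminus Q_{k+1}$. So $q$ takes infinitely many values on $\mathcal A$. A periodic point in $\mathcal A$ would have a finite $\omega$-limit set equal to $\mathcal A$, which is impossible. ∎

# References

Fama, E. (1970): Efficient capital markets: a review of theory and empirical work. *Journal of Finance* 25, 383–417.

Gardini, L., Radi, D., Schmitt, N., Sushko, I. and Westerhoff, F. (2024): On the limits of informationally efficient stock markets: New insights from a chartist-fundamentalist model. arXiv:2410.21198. Published in *International Review of Financial Analysis* 105 (2025), 104436. Our comparisons refer to the arXiv text.

Gardini, L., Radi, D., Schmitt, N., Sushko, I. and Westerhoff, F. (2025a): On the emergence and properties of weird quasiperiodic attractors. *Chaos, Solitons & Fractals* 199, 116916. arXiv:2503.11264.

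Gardini, L., Radi, D., Schmitt, N., Sushko, I. and Westerhoff, F. (2025b): Abundance of weird quasiperiodic attractors in piecewise linear discontinuous maps. arXiv:2504.04778.

Ghadimi, E., Feyzmahdavian, H. R. and Johansson, M. (2015): Global convergence of the heavy-ball method for convex optimization. *European Control Conference*. arXiv:1412.7457.

Grossman, S. and Stiglitz, J. (1980): On the impossibility of informationally efficient markets. *American Economic Review* 70, 393–408.

Misiurewicz, M. (1980): Strange attractors for the Lozi mappings. *Annals of the New York Academy of Sciences* 357, 348–358.

Polyak, B. (1964): Some methods of speeding up the convergence of iteration methods. *USSR Computational Mathematics and Mathematical Physics* 4(5), 1–17.

Rauzy, G. (1979): Échanges d'intervalles et transformations induites. *Acta Arithmetica* 34, 315–328.
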